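\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\esd}{{\rm esd}}
\newcommand{\NN}{{\mathbb N}}
\numberwithin{equation}{section}

\begin{document}
\title[Real-rootedness of uniform triangulations]
{Necessary and sufficient conditions for the real-rootedness of
uniform triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis gave interlacing conditions, one in each dimension,
under which a uniform triangulation of a simplicial complex with
nonnegative $h$-vector has a real-rooted $h$-polynomial. This paper
replaces them with necessary and sufficient conditions. We determine
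which uniform triangulations yield a real-rooted $h$-polynomial for
every Cohen--Macaulay complex of a given dimension with sufficiently
many vertices, and which do so for every such large complex with
nonnegative $h$-vector. The restriction on the number of vertices
cannot be dropped in general. For Cohen--Macaulay complexes we remove
it under one further sign condition. As an application, for
$n \ge 3$, the $r$-fold edgewise subdivision of every
$(n-1)$-dimensional Cohen--Macaulay complex has a real-rooted
$h$-polynomial if and only if $r \ge n-1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brenti and Welker \cite{BW08} proved that the barycentric subdivision
of a simplicial complex with nonnegative $h$-vector has a real-rooted
$h$-polynomial. By a theorem of Jochemko \cite{Jo18}, the same holds
for the $r$-fold edgewise subdivision of an $(n-1)$-dimensional complex
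when $r \ge n$. Athanasiadis \cite{Ath22} found a common setting for
these results. A triangulation of a complex $\Delta$ is
\emph{$\fF$-uniform} if its restriction to each $(j-1)$-dimensional
face has $f_\fF(i,j)$ faces of dimension $i-1$, for a fixed array
$\fF = (f_\fF(i,j))_{0 \le i \le j \le d}$, called an
\emph{$f$-triangle} of size $d$. The array is \emph{feasible} if the
$(m-1)$-dimensional simplex $\sigma_m$ has such a triangulation for all
$m \le d$. There are then polynomials $p_{n,k}(x)$ with nonnegative
coefficients, depending only on $\fF$, such that every $\fF$-uniform
triangulation of an $(n-1)$-dimensional complex $\Delta$ has
$h$-polynomial
\begin{equation}
\label{eq:hF}
h_\fF(\Delta,x) \ := \ \sum_{k=0}^n h_k(\Delta) \, p_{n,k}(x).
\end{equation}
As in \cite{Ath22}, we use (\ref{eq:hF}) to define $h_\fF(\Delta,x)$
for every $\Delta$. We set
\[ \theta_m(x) \ := \ h_\fF(\sigma_m,x) - h_\fF(\partial\sigma_m,x). \]

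The paper \cite{Ath22} asks which uniform triangulations produce
real-rooted polynomials, and gives the following partial answer.

\begin{theorem}[{\cite[Theorems~1.2 and~6.1]{Ath22}}]
\label{thm:old}
Suppose that $h_\fF(\sigma_m,x)$ is real-rooted for $2 \le m < n$.
Suppose also that, for $2 \le m \le n$, the polynomial $\theta_m(x)$ is
zero, or else is real-rooted of degree $m-1$, has nonnegative
coefficients and is interlaced by $h_\fF(\sigma_{m-1},x)$. Then
$h_\fF(\Delta,x)$ is real-rooted for every $(n-1)$-dimensional complex
$\Delta$ with nonnegative $h$-vector.
\end{theorem}

These hypotheses were named the \emph{strong interlacing property} in
\cite{AT21}, where they were verified for colored barycentric
subdivisions; see \cite{AW24, LM26} for later work. They imply that
$(p_{m,0},\dots,p_{m,m})$ is an interlacing sequence for every
$m \le n$. The general criteria in the literature, as far as we know,
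are sufficient conditions which pass through this property. Our aim is
to characterize real-rootedness itself. Throughout the paper,
\emph{$n \ge 3$ is fixed, $\fF$ is feasible of size at least $n$, and
we write $p_k = p_{n,k}$.}

\begin{definition}
\label{def:sep}
A \emph{separating sequence} for $\fF$ is a sequence of real numbers
$0 > \eta_2 > \eta_3 > \cdots > \eta_{n-1}$ such that
\begin{equation}
\label{eq:sep}
(-1)^i p_k(\eta_i) \ \ge \ 0 \qquad
\text{for $2 \le i \le n-1$ and $1 \le k \le n$.}
\end{equation}
A number $\eta < 0$ is \emph{exceptional} if $p_1(\eta) = p_n(\eta) = 0$,
$p_1'(\eta) p_n'(\eta) < 0$, and $p_0(\eta) p_k(\eta) < 0$ for some $k$.
\end{definition}

The polynomial $p_0$ does not appear in (\ref{eq:sep}). Each difference
$p_k - \theta_n$ depends only on the triangulation of
$\partial\sigma_n$. Thus (\ref{eq:sep}) asks the single polynomial
$\theta_n$ to oscillate across a band determined by the boundary. In
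our main result, ``sufficiently many'' means at least some number which
depends only on $\fF$ and $n$.

\begin{theorem}
\label{thm:mainA}
\begin{itemize}
\item[(a)] The polynomial $h_\fF(\Delta,x)$ is real-rooted for every
$(n-1)$-dimensional Cohen--Macaulay complex $\Delta$ with sufficiently
many vertices if and only if $\fF$ has a separating sequence.

\item[(b)] It is real-rooted for every $(n-1)$-dimensional complex
$\Delta$ with nonnegative $h$-vector and sufficiently many vertices if
and only if $\fF$ has a separating sequence and no exceptional point.

\item[(c)] Every nonnegative linear combination of $p_0,\dots,p_n$ is
real-rooted if and only if there exist $0 > \eta_1 > \cdots >
\eta_{n-1}$ with $(-1)^i p_k(\eta_i) \ge 0$ for $1 \le i \le n-1$ and
$0 \le k \le n$.
\end{itemize}
\end{theorem}

The hypotheses of Theorem~\ref{thm:old} imply the condition in (c).
That part follows quickly from a theorem of Chudnovsky and Seymour
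\cite{CS07} and is included for comparison. Parts (a) and (b) are the
substance of the theorem. They cover triangulations for which
$p_0,\dots,p_n$ have no common interleaver, including some for which
$\theta_n$ has nonreal roots or negative coefficients. We also show
that none of the three conditions restricts the triangulation of the
proper faces (Proposition~\ref{prop:extend}), so the hypotheses of
Theorem~\ref{thm:old} in lower dimensions are not necessary.

Parts (a) and (b) leave finitely many complexes undecided. One would
like to delete the words ``with sufficiently many vertices''. Our
second result shows that this is impossible in general, and gives a
condition under which it can be done in part (a). Set
\begin{equation}
\label{eq:ab}
\begin{aligned}
\alpha(x) & := \ \theta_n(x) + x \, h_\fF(\sigma_{n-1},x), \\
\beta(x) & := \ \theta_n(x) + x^{n-1} h_\fF(\sigma_{n-1},1/x).
\end{aligned}
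\end{equation}

\begin{theorem}
\label{thm:mainB}
\begin{itemize}
\item[(a)] If $\fF$ has a separating sequence with $(-1)^i
\beta(\eta_i) \ge 0$ for $2 \le i \le n-1$, then $h_\fF(\Delta,x)$ is
real-rooted for every $(n-1)$-dimensional Cohen--Macaulay complex
$\Delta$.

\item[(b)] If $\theta_{n-1} = 0$, then $h_\fF(\Delta,x)$ is real-rooted
for every $(n-1)$-dimensional Cohen--Macaulay complex $\Delta$ if and
only if $\fF$ has a separating sequence.

\item[(c)] For $n = 8$, some feasible $\fF$ has a separating sequence
and no exceptional point, although $h_\fF(\partial\sigma_9,x)$ is not
real-rooted.
\end{itemize}
\end{theorem}

The hypothesis of (b) holds, for instance, when the faces of dimension
$n-2$ are triangulated by coning over their boundaries. For edgewise
subdivisions we obtain the exact ranges. The first goes beyond the
range $r \ge n$ which follows from \cite{Jo18} or
Theorem~\ref{thm:old}.

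\begin{corollary}
\label{cor:esd}
Let $n \ge 3$. The polynomial $h(\esd_r(\Delta),x)$ is real-rooted for
every $(n-1)$-dimensional Cohen--Macaulay complex $\Delta$ if and only
if $r \ge n-1$. It is real-rooted for every $(n-1)$-dimensional complex
$\Delta$ with nonnegative $h$-vector if and only if $r \ge n$.
\end{corollary}

Section~\ref{sec:pre} collects background. Section~\ref{sec:sep} uses
the symmetry of the $p_k$ to turn a separating sequence into a family
of disjoint intervals. In Sections~\ref{sec:large} and~\ref{sec:all} we
choose one point in each interval, depending on $\Delta$, so that
$h_\fF(\Delta,x)$ alternates in sign at these points. The inequalities
of Kruskal--Katona and Macaulay make this choice possible.
Section~\ref{sec:apps} contains applications, Section~\ref{sec:sharp}
contains the constructions which show that the results are sharp, and
Section~\ref{sec:rem} lists open problems.

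\section{Preliminaries}
\label{sec:pre}

\subsection{Face numbers}
We follow the terminology of \cite{StaCCA}. An $(n-1)$-dimensional
complex has $f_{j-1} = \sum_{k \le j} \binom{n-k}{j-k} h_k$ faces of
dimension $j-1$. In particular, $h_0 = 1$ and there are $n + h_1$
vertices.

We need two classical characterizations
\cite[Sections~II.2 and~II.3]{StaCCA}. By the Kruskal--Katona theorem,
positive integers $f_0,\dots,f_{n-1}$ are the face numbers of a complex
if and only if $f_k \le f_{k-1}^{(k)}$ for $1 \le k < n$. By the
theorems of Macaulay and Stanley, the following are equivalent for an
integer vector $(1,h_1,\dots,h_n)$ with nonnegative entries:
\begin{itemize}
\item it is the $h$-vector of an $(n-1)$-dimensional Cohen--Macaulay
complex;
\item it counts the monomials of an order ideal of monomials by degree;
\item $h_{k+1} \le h_k^{\langle k \rangle}$ for $1 \le k < n$.
\end{itemize}
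Of the functions $m^{(k)}$ and $m^{\langle k \rangle}$ we only use that
they are asymptotic to positive multiples of $m^{(k+1)/k}$ as
$m \to \infty$.

\begin{lemma}
\label{lem:hvec}
All complexes in this statement have dimension $n-1$.
\begin{itemize}
\item[(a)] Given $a_1,\dots,a_n > 0$, the vector $(1, \lfloor a_1 N
\rfloor,\dots,\lfloor a_n N \rfloor)$ is the $h$-vector of a
Cohen--Macaulay complex for all large integers $N$.
\item[(b)] Given $\lambda > 0$, the vector $(1, N, 0,\dots,0, \lfloor
\lambda N \rfloor)$ is the $h$-vector of a complex for all large
integers $N$.
\item[(c)] For complexes with nonnegative $h$-vector, $h_n = o(S^2)$ as
$S := h_1 + \cdots + h_{n-1}$ tends to infinity.
\item[(d)] For Cohen--Macaulay complexes, $h_n \le h_1 h_{n-1}$.
Moreover, $h_n$ is bounded above in terms of $n$ and
$\min_{1 \le k \le n-1} h_k$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the entries $h_1,\dots,h_n$, and in (b) the corresponding
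numbers $f_0,\dots,f_{n-1}$, all grow linearly in $N$. Hence the
required inequalities hold for large $N$. For (c), we have $h_n \le
f_{n-1} = O(f_{n-2}^{n/(n-1)})$ and $f_{n-2} \le n(1+S)$, and
$n/(n-1) < 2$. For (d), a monomial of degree $n$ in an order ideal is
the product of a variable and a monomial of degree $n-1$ in that ideal.
The last claim follows by iterating Macaulay's inequality.
\end{proof}

\subsection{Uniform triangulations}
The following facts are proved in \cite[Theorem~4.1, Proposition~4.6
and Lemma~6.3]{Ath22}. The polynomials $p_{m,k}$ are nonzero and have
nonnegative coefficients, $p_{m,0} = h_\fF(\sigma_m,x)$,
$\sum_j p_{m-1,j} = h_\fF(\partial\sigma_m,x)$, and
\begin{align}
x^m p_{m,k}(1/x) & = p_{m,m-k}(x), \label{eq:sym} \\
p_{m,k} & = p_{m,k-1} + (x-1) \, p_{m-1,k-1} \qquad (k \ge 1),
\label{eq:rec} \\
p_{m,k} & = \theta_m + x \sum_{j=0}^{k-1} p_{m-1,j} +
\sum_{j=k}^{m-1} p_{m-1,j}. \label{eq:long}
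\end{align}
Since $p_{m,0}(0) = 1$, Equation~(\ref{eq:rec}) gives $p_{m,k}(0) = 0$
for $k \ge 1$. By (\ref{eq:sym}), $p_{m,m}$ is monic of degree $m$ and
the other $p_{m,k}$ have smaller degree. Equation~(\ref{eq:long}) gives
$p_{m,m} - x p_{m,0} = (1-x)\theta_m$. It follows that
$x^m \theta_m(1/x) = \theta_m(x)$ and, using (\ref{eq:rec}), that
\begin{gather}
p_n = x p_1 + (1-x) \alpha, \qquad p_{n-1} = x p_0 + (1-x) \beta,
\label{eq:abp} \\
\beta(x) = x^n \alpha(1/x), \qquad \alpha - \beta = (x-1)\theta_{n-1}.
\label{eq:absym}
\end{gather}
Each of $\theta_n$, $\alpha$, $\beta$ vanishes at $0$ and has degree at
most $n-1$.

We have $p_{2,1} = f_\fF(2,2) \, x$, where $f_\fF(2,2) \ge 1$
\cite[Example~4.2]{Ath22}. Applying (\ref{eq:rec}) repeatedly, we get
\[ \sum_{k=1}^{n-1} (-1)^{n-1-k} \binom{n-2}{k-1} \, p_k \ = \
   f_\fF(2,2) \, x (x-1)^{n-2}. \]
This proves the following observation.

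\begin{lemma}
\label{lem:common}
The polynomials $p_1/x,\dots,p_{n-1}/x$ have no common root in
$(-\infty,0]$. \qed
\end{lemma}

\subsection{Polynomials}
Let $g$ and $u$ be real-rooted, with roots $\gamma_1 \ge \gamma_2 \ge
\cdots$ and $\rho_1 \ge \rho_2 \ge \cdots$. We say that $g$
\emph{interlaces} $u$ if $\deg u - \deg g \in \{0,1\}$ and $\rho_1 \ge
\gamma_1 \ge \rho_2 \ge \gamma_2 \ge \cdots$. If $u$ has positive
leading coefficient, then $(-1)^j u(\gamma_j) \ge 0$ for all $j$. Also,
a multiple root of $g$ is a root of $u$. The zero polynomial counts as
real-rooted and as interlaced by every real-rooted polynomial. A
sequence is \emph{interlacing} if each term interlaces all later ones.
Among polynomials with positive leading coefficients, those interlaced
by a given $g$ are closed under sums, and so are those which interlace
$g$ \cite[Section~3]{Wa92}. A limit of real-rooted polynomials of
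bounded degree is real-rooted.

\begin{theorem}[{\cite[Theorem~3.6]{CS07}}]
\label{thm:CS}
Suppose that finitely many polynomials have positive leading
coefficients and maximum degree $m \ge 1$, and that all their
nonnegative linear combinations are real-rooted. Then some real-rooted
polynomial of degree $m-1$ interlaces each of them.
\end{theorem}

The next lemma is standard; we include it to cover weak inequalities.

\begin{lemma}
\label{lem:alt}
Let $t_0 > t_1 > \cdots > t_m$. Let $u \ne 0$ be a real polynomial of
degree at most $m+1$, with nonnegative coefficient of $x^{m+1}$, such
that $(-1)^j u(t_j) \ge 0$ for all $j$. Then $u$ is real-rooted, has
degree $m$ or $m+1$ and has positive leading coefficient. Its $j$th
largest root lies in $[t_j, t_{j-1}]$ for $1 \le j \le m$, and the
remaining root, if any, is at most $t_m$.
\end{lemma}

\begin{proof}
If $\deg u \le m$, the coefficient of $x^m$ in $u$ equals $\sum_j
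u(t_j) / \prod_{l \ne j} (t_j - t_l)$. The terms are nonnegative and
not all zero. This proves the claims on the degree and the leading
coefficient. Let $v$ be monic of degree $m$, with one root in each
interval $(t_j, t_{j-1})$. For $\varepsilon > 0$, the polynomial $u +
\varepsilon v$ has the same degree as $u$ and satisfies the
inequalities strictly. The intermediate value theorem locates its roots
as claimed, and we let $\varepsilon \to 0$.
\end{proof}

\section{Separating sequences}
\label{sec:sep}

This section derives the properties of separating sequences on which
the proofs rest. From now on we set $\eta_1 := 0$ whenever a separating
sequence is given.

\begin{lemma}
\label{lem:equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] $\fF$ has a separating sequence;
\item[(ii)] every nonnegative linear combination of $p_1,\dots,p_n$ is
real-rooted;
\item[(iii)] some polynomial $g$ of degree $n-2$ interlaces all of
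$p_1/x,\dots,p_n/x$.
\end{itemize}
Moreover, the roots of any $g$ as in {\rm (iii)} form a separating
sequence.
\end{lemma}

\begin{proof}
Assume (i), and let $u \ne 0$ be a nonnegative combination of
$p_1,\dots,p_n$. Lemma~\ref{lem:alt} applies to $u/x$, with $m = n-2$
and $t_j = \eta_{j+1}$. Hence $u$ is real-rooted of degree $n-1$ or
$n$, which proves (ii). For later use we note that its roots $0 =
\rho_1(u) \ge \cdots \ge \rho_n(u)$ satisfy
\begin{equation}
\label{eq:roots}
\rho_{i+1}(u) \ \le \ \eta_i \ \le \ \rho_i(u) \qquad (1 \le i \le n-1),
\end{equation}
where $\rho_n(u) := -\infty$ if $\deg u = n-1$.

Theorem~\ref{thm:CS} shows that (ii) implies (iii). Finally, let $g$ be
as in (iii), with roots $\eta_2 \ge \cdots \ge \eta_{n-1}$. These roots
are nonpositive and satisfy (\ref{eq:sep}). If one of them were zero or
multiple, it would be a root of every $p_k/x$, contrary to
Lemma~\ref{lem:common}.
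\end{proof}

Given a separating sequence, set $\eta_i^* := 1/\eta_{n-i}$ for $1 \le i
\le n-2$ and $\eta^*_{n-1} := -\infty$. By (\ref{eq:sym}) and
(\ref{eq:sep}),
\begin{equation}
\label{eq:mirror}
(-1)^i p_k(\eta_i^*) \ \ge \ 0 \qquad
\text{for $1 \le i \le n-2$ and $0 \le k \le n-1$.}
\end{equation}
For $1 \le i \le n-1$, let $I_i$ be the closed real interval with
endpoints $\eta_i$ and $\eta_i^*$, in whichever order they occur. Thus
$I_1 = [\eta_1^*, 0]$ and $I_{n-1} = (-\infty, \eta_{n-1}]$, while the
other intervals may be single points.

\begin{lemma}
\label{lem:intervals}
The intervals $I_1, I_2,\dots,I_{n-1}$ are pairwise disjoint and appear
in this order from right to left. Moreover, for $1 \le k \le n-1$:
\begin{itemize}
\item[(a)] $0$ is a simple root of $p_k$;
\item[(b)] $(-1)^i p_k \ge 0$ on $I_i$;
\item[(c)] if $I_i$ is not a point, then $p_k$ has no root in its
interior and any root of $p_k$ at an endpoint of $I_i$ is simple.
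\end{itemize}
\end{lemma}

\begin{proof}
Let $1 \le k \le n-1$. By the previous proof, $p_k$ and $p_{n-k}$ have
degree exactly $n-1$. So (\ref{eq:sym}) gives (a). It also shows that
the map $t \mapsto 1/t$, with $0$ and $-\infty$ interchanged, sends
$\rho_{n+1-j}(p_{n-k})$ to $\rho_j(p_k)$ for every $j$. Applying
(\ref{eq:roots}) to both $p_k$ and $p_{n-k}$, we obtain
\[ I_i \ \subseteq \ [\rho_{i+1}(p_k), \rho_i(p_k)]. \]
This proves (b) and the first claim in (c), and shows that the
intervals are weakly ordered. A common point of $I_i$ and $I_{i+1}$
would equal $\rho_{i+1}(p_k) < 0$ for all $1 \le k \le n-1$, contrary
to Lemma~\ref{lem:common}. Hence the intervals are disjoint.

Finally, a multiple root of $p_k$ equals $\rho_j(p_k) =
\rho_{j+1}(p_k)$ for some $j$, and $I_j$ then consists of this root
alone. By disjointness it lies in no other interval. This completes the
proof of (c).
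\end{proof}

Let $H \ne 0$ be a nonnegative combination of $p_0,\dots,p_n$. By
Lemmas~\ref{lem:alt} and~\ref{lem:intervals}, with $t_0 = 0$, the
polynomial $H$ is real-rooted provided that for each $1 \le i \le n-1$
there is a negative number
\begin{equation}
\label{eq:goal}
\zeta_i \in I_i \qquad \text{with} \qquad (-1)^i H(\zeta_i) \ge 0.
\end{equation}

The next statement identifies the part of the hypotheses of
Theorem~\ref{thm:old} which is necessary.

\begin{proposition}
\label{prop:necessary}
If $\fF$ has a separating sequence, then $\alpha$ is zero, or is
real-rooted of degree $n-1$ with nonnegative coefficients. If the
condition of Theorem~\ref{thm:mainA}~(c) holds, then the same is true
of $\theta_n$.
\end{proposition}

\begin{proof}
We have $(1-x)\alpha = p_n - xp_1$. Hence $(-1)^i \alpha(\eta_i) \ge 0$
for $2 \le i \le n-1$, and $\alpha/x$ is nonnegative at $0$. If $\alpha
\ne 0$, Lemma~\ref{lem:alt} shows that $\alpha/x$ has positive leading
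coefficient and $n-2$ roots in $[\eta_{n-1},0]$. For the second claim,
argue in the same way with $(1-x)\theta_n = p_n - xp_0$ and the $n-1$
negative points of Theorem~\ref{thm:mainA}~(c).
\end{proof}

\section{Complexes with many vertices}
\label{sec:large}

This section proves Theorem~\ref{thm:mainA}.

\begin{proof}[Proof of part {\rm (c)}]
Sufficiency follows from Lemma~\ref{lem:alt}. For necessity,
Theorem~\ref{thm:CS} provides a polynomial of degree $n-1$ which
interlaces $p_0,\dots,p_n$. Its roots are negative, because those of
$p_0$ are. They are distinct by Lemma~\ref{lem:common}, and they
satisfy the required inequalities.
\end{proof}

\begin{proof}[Proof of necessity in {\rm (a)} and {\rm (b)}]
Suppose that $h_\fF(\Delta,x)$ is real-rooted for all Cohen--Macaulay
complexes with sufficiently many vertices. Apply this to the complexes
of Lemma~\ref{lem:hvec}~(a), divide by $N$ and let $N \to \infty$. We
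find that $\sum_{k \ge 1} a_k p_k$ is real-rooted for all positive
$a_k$, and hence for all nonnegative $a_k$. By Lemma~\ref{lem:equiv},
$\fF$ has a separating sequence. This condition is therefore necessary
in both (a) and (b).

Now suppose that $\fF$ has a separating sequence and an exceptional
point $\eta$. Let $\lambda := -p_1'(\eta)/p_n'(\eta) > 0$ and $u := p_1
+ \lambda p_n$. Then $\eta$ is a multiple root of $u$. By
(\ref{eq:roots}),
\begin{equation}
\label{eq:exc}
\eta \ = \ \rho_i(u) \ = \ \rho_{i+1}(u) \ = \ \eta_i
\end{equation}
for some $i \ge 2$. The multiplicity is exactly two, since the $\eta_j$
are distinct. So $u$ has $i-1$ roots larger than $\eta$, and $(-1)^i u
\le 0$ near $\eta$. Since $p_0(\eta) p_k(\eta) < 0$ for some $k$,
condition (\ref{eq:sep}) gives $(-1)^i p_0(\eta) < 0$. As $p_n(\eta) =
0$, there is a real neighborhood $U$ of $\eta$ on which
\[ (-1)^i u \le 0 \qquad \text{and} \qquad (-1)^i p_0 + |p_n| < 0. \]
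For the complex $\Delta_N$ of Lemma~\ref{lem:hvec}~(b) we have
\[ h_\fF(\Delta_N,x) \ = \ Nu + p_0 -
   (\lambda N - \lfloor \lambda N \rfloor) \, p_n, \]
and this polynomial has no root in $U$. On the other hand,
$h_\fF(\Delta_N,x)/N$ tends to $u$, so two of its complex roots tend to
$\eta$. These are nonreal for all large $N$.
\end{proof}

\begin{proof}[Proof of sufficiency in {\rm (a)} and {\rm (b)}]
Fix a separating sequence. Let $\Delta$ have nonnegative $h$-vector
$(1,h_1,\dots,h_n)$, and set $H := h_\fF(\Delta,x)$ and $S := h_1 +
\cdots + h_{n-1}$. Both $h_1$ and $S$ tend to infinity with the number
of vertices. We fix $i$, set $\epsilon := (-1)^i$ and look for
$\zeta_i$ as in (\ref{eq:goal}). The division into cases below does not
depend on $\Delta$.

\smallskip
\emph{Case 1: $\epsilon p_0(\eta_i) \ge 0$.} Then $i \ge 2$, because
$p_0(0) = 1$, and $\zeta_i = \eta_i$ works.

\smallskip
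In the remaining cases $\epsilon p_0(\eta_i) < 0$. Then $\eta_i \ne
\eta_i^*$ by (\ref{eq:mirror}), so $I_i$ is not a point. Let $x_\delta$
be the point of $I_i$ at distance $\delta$ from $\eta_i$. By
Lemma~\ref{lem:intervals}, there is a constant $c > 0$ such that
\[ \epsilon p_k(x_\delta) \ \ge \ c\delta \qquad (1 \le k \le n-1) \]
for all small $\delta > 0$.

\smallskip
\emph{Case 2: there is $C > 0$ such that $\epsilon p_n(x_\delta) \ge
-C\delta^2$ for all small $\delta > 0$.} This always happens for $i=1$,
since $p_n$ has zero constant term and nonnegative coefficients.
Enlarging $C$, we may assume that $|p_0(x_\delta)| \le C$ for small
$\delta$. Then
\[ \epsilon H(x_\delta) \ \ge \ -C + c \delta S - C \delta^2 h_n. \]
For $\delta = 2C/(cS)$, the right-hand side equals $C - 4C^3 h_n/(c^2
S^2)$. By Lemma~\ref{lem:hvec}~(c), this is positive for large $S$, and
we take $\zeta_i = x_\delta$.

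\smallskip
If Case~2 does not occur, then $i \ge 2$. Since $\epsilon p_n(\eta_i)
\ge 0$, the point $\eta_i$ must be a simple root of $p_n$, with
$\epsilon p_n(x_\delta) < 0$ for small $\delta > 0$. Two cases remain.

\smallskip
\emph{Case 3: $p_1(\eta_i) \ne 0$.} Then $\epsilon H(\eta_i) \ge h_1
|p_1(\eta_i)| - |p_0(\eta_i)|$. So $\zeta_i = \eta_i$ works for large
$h_1$.

\smallskip
\emph{Case 4: $p_1(\eta_i) = 0$.} This root of $p_1$ is simple, and
$p_1(x_\delta) p_n(x_\delta) < 0$ for small $\delta > 0$. Hence
$p_1'(\eta_i) p_n'(\eta_i) < 0$. By Lemma~\ref{lem:common}, we have
$\epsilon p_k(\eta_i) > 0$ for some $1 \le k \le n-1$. Thus $\eta_i$ is
exceptional. This case does not arise under the hypothesis of (b),
which is therefore proved.

To finish the proof of (a), let $\Delta$ be Cohen--Macaulay and keep
this index $k$. If $h_k \ge |p_0(\eta_i)/p_k(\eta_i)|$, then $\zeta_i =
\eta_i$ works. Otherwise Lemma~\ref{lem:hvec}~(d) gives $h_n \le C'$,
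for a constant $C'$ independent of $\Delta$. Let $\zeta_i$ be a fixed
interior point of $I_i$. Then $p_1(\zeta_i) \ne 0$ and
\[ \epsilon H(\zeta_i) \ \ge \ h_1 |p_1(\zeta_i)| - |p_0(\zeta_i)| -
   C' |p_n(\zeta_i)|, \]
which is positive for large $h_1$.
\end{proof}

The assumption $n \ge 3$ is needed. For $n=2$, Definition~\ref{def:sep}
imposes no inequalities, but the $h$-polynomial of an unsubdivided
complete graph on at least three vertices has nonreal roots.

\section{Cohen--Macaulay complexes of arbitrary size}
\label{sec:all}

This section proves parts (a) and (b) of Theorem~\ref{thm:mainB} and
deduces a criterion stated in terms of interlacing. The grouping of
terms in (\ref{eq:pair}) is modeled on the known lemma about sums of
products of two interlacing sequences \cite[Lemma~7.8.3]{Bra15}.

\begin{proof}[Proof of Theorem~\ref{thm:mainB} {\rm (a)}]
We first claim that
\begin{equation}
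\label{eq:absign}
(-1)^i \alpha \ge 0 \quad \text{and} \quad (-1)^i \beta \ge 0 \quad
\text{on $I_i$} \qquad (1 \le i \le n-1).
\end{equation}
At $\eta_i$, for $i \ge 2$, these inequalities hold by (\ref{eq:abp})
and by hypothesis. By (\ref{eq:absym}), they also hold at $\eta_i^*$
for $i \le n-2$. Let $u \in \{\alpha,\beta\}$ be nonzero. Apply
Lemma~\ref{lem:alt} to $u/x$, with $m = n-2$, taking for $t_j$ any
finite nonzero endpoint of $I_{j+1}$. We find that $u/x$ has degree
$n-2$ and positive leading coefficient. Since the endpoints may be
chosen freely, its $j$th largest root lies weakly to the left of $I_j$
and weakly to the right of $I_{j+1}$. This proves (\ref{eq:absign}).

Let $\Delta$ be Cohen--Macaulay, with $h$-vector $(1,h_1,\dots,h_n)$,
and let $H := h_\fF(\Delta,x)$. If $h_n = 0$, then $x^n H(1/x)$ is a
nonnegative combination of $p_1,\dots,p_n$, and Lemma~\ref{lem:equiv}
applies. Otherwise $h_{n-1} > 0$ and we set $\xi := -1/h_{n-1}$. By
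Lemma~\ref{lem:hvec}~(d),
\[ 1 + h_{n-1} x \ge 0 \quad \text{and} \quad h_1 + h_n x \ge 0
   \qquad \text{for $x \ge \xi$.} \]
Using (\ref{eq:abp}), we write
\begin{equation}
\label{eq:pair}
H = (1 + h_{n-1}x) p_0 + (h_1 + h_n x) p_1 + \sum_{k=2}^{n-2} h_k p_k +
(1-x)(h_{n-1}\beta + h_n \alpha).
\end{equation}
By Lemma~\ref{lem:intervals} and (\ref{eq:absign}), at every point $x
\ge \xi$ of $I_i$ all terms of (\ref{eq:pair}) after the first become
nonnegative when multiplied by $(-1)^i$. We now choose $\zeta_i$ as in
(\ref{eq:goal}).

If $\xi \in I_i$, take $\zeta_i = \xi$, where the first term vanishes.
If $I_i$ lies to the right of $\xi$, then $i \le n-2$ and we take
$\zeta_i = \eta_i^*$. The first term has the correct sign there, by
(\ref{eq:mirror}).

If $I_i$ lies to the left of $\xi$, then $i \ge 2$ and we take $\zeta_i
= \eta_i$. When $(-1)^i p_0(\eta_i) \ge 0$, the inequality in
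(\ref{eq:goal}) follows from (\ref{eq:sep}). Otherwise we use the
expression
\[ H \ = \ (1 + h_{n-1}x) p_0 + \sum_{k=1}^{n-2} h_k p_k +
   (1-x) h_{n-1} \beta + h_n p_n. \]
Since $1 + h_{n-1}\eta_i < 0$, every term has the correct sign at
$\eta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainB} {\rm (b)}]
Necessity follows from Theorem~\ref{thm:mainA}~(a). If $\theta_{n-1} =
0$, then $\beta = \alpha$ by (\ref{eq:absym}). By (\ref{eq:abp}), every
separating sequence then satisfies the hypothesis of part (a).
\end{proof}

\begin{corollary}
\label{cor:interlace}
Suppose that $(p_{n-1,0},\dots,p_{n-1,n-1})$ is an interlacing
sequence, as is the case when the hypotheses of Theorem~\ref{thm:old}
hold with $n-1$ in place of $n$. Suppose also that $\alpha$ and $\beta$
have nonnegative coefficients and are interlaced by
\[ g(x) \ := \ h_\fF(\partial\sigma_n,x) - h_\fF(\sigma_{n-1},x). \]
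Then $h_\fF(\Delta,x)$ is real-rooted for every $(n-1)$-dimensional
Cohen--Macaulay complex $\Delta$.
\end{corollary}

\begin{proof}
The polynomial $g = \sum_{j=1}^{n-1} p_{n-1,j}$ has degree $n-1$ and
vanishes at $0$. By (\ref{eq:long}), for $1 \le k \le n$ we have $p_k =
\alpha + g_k$, where
\[ g_k \ := \ x \sum_{j=1}^{k-1} p_{n-1,j} +
   \sum_{j=k}^{n-1} p_{n-1,j}. \]
This standard operation sends an interlacing sequence with nonnegative
coefficients to an interlacing sequence $(g_1,\dots,g_n)$
\cite[Corollary~7.8.7]{Bra15}. Since $g_1 = g$, it follows that $g$
interlaces $p_1,\dots,p_n$. By Lemma~\ref{lem:equiv}, the roots of
$g/x$ form a separating sequence. It satisfies the hypothesis of
Theorem~\ref{thm:mainB}~(a), because $g$ interlaces $\beta$.
\end{proof}

The hypotheses of Theorem~\ref{thm:old} imply those of the corollary.
Indeed, they make $(p_{n-1,0},\dots,p_{n-1,n-1},\theta_n)$ an
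interlacing sequence \cite[proof of Theorem~6.1]{Ath22}. Each
$p_{n-1,j}$ then interlaces $\theta_n$, $xp_{n-1,0}$ and $p_{n-1,n-1}$.
Hence $g$ interlaces $\alpha = \theta_n + xp_{n-1,0}$ and $\beta =
\theta_n + p_{n-1,n-1}$. The next section shows that the converse
fails.

\section{Applications}
\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:esd}]
For the $r$-fold edgewise subdivision, the coefficient of $x^j$ in
$p_k$ is the coefficient of $x^{rj}$ in $x^k(1 + x + \cdots +
x^{r-1})^n$ \cite[Example~5.7]{Ath22}. The hypotheses of
Theorem~\ref{thm:old} hold for $r \ge n$ \cite[Example~7.2]{Ath22}, and
this settles that range.

If $r \le n-2$, then $x^2$ divides $p_{n-1}$. By
Lemma~\ref{lem:intervals}~(a) there is no separating sequence, so
real-rootedness fails for some Cohen--Macaulay complexes.

Let $r = n-1$. Then $p_{n-1} = xp_0$ and $p_n = xp_1$, so $\alpha =
\beta = 0$. The hypotheses of Theorem~\ref{thm:old} hold with $n-1$ in
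place of $n$. Hence Corollary~\ref{cor:interlace} provides a separating
sequence and proves real-rootedness for all Cohen--Macaulay complexes.

By Theorem~\ref{thm:mainA}~(b), it remains to find an exceptional point
when $r = n-1$. The polynomial $p_0 = p_{n-1}/x$ has degree $n-2$. By
Lemma~\ref{lem:alt}, it cannot alternate weakly in sign at the $n$
points $0 > \eta_1^* > \eta_2 > \cdots > \eta_{n-1}$. Hence $(-1)^i
p_0(\eta_i) < 0$ for some $i \ge 2$, and $I_i$ is not a point. Since
$p_n = xp_1$, condition (\ref{eq:sep}) forces $p_1(\eta_i) =
p_n(\eta_i) = 0$. This root of $p_1$ is simple by
Lemma~\ref{lem:intervals}~(c). At $\eta_i$ we therefore have $p_1' p_n'
= \eta_i (p_1')^2 < 0$ and $p_0 p_{n-1} = \eta_i p_0^2 < 0$.
\end{proof}

\begin{example}
\label{ex:n3}
Let $n=3$. Suppose that each edge is cut into $r$ segments and that
each triangle receives $b$ interior vertices. Then
\begin{align*}
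p_1 & = (b+2r-1)x + (b+r-1)x^2, \\
p_2 & = (b+r-1)x + (b+2r-1)x^2, \\
p_3 & = bx + (b+3r-3)x^2 + x^3.
\end{align*}
If $r \ge 2$, then $\eta_2 = -3$ is separating. If $r=1$ and $b \ge 4$,
then $\eta_2 = -2$ is separating. If $r = 1$ and $b \le 3$, then $p_3$
is negative on $(-\infty,0)$. Thus all large two-dimensional
Cohen--Macaulay complexes get a real-rooted $h$-polynomial exactly when
$r \ge 2$ or $b \ge 4$.
\end{example}

\begin{example}
\label{ex:n4}
Let $n=4$. Take the barycentric subdivision and then, inside each
original tetrahedron, stellarly subdivide one of the $24$ small
tetrahedra. Here $\theta_2 = \theta_3 = 0$ and $\theta_4 = x + x^2 +
x^3$. Since $\theta_4$ has nonreal roots, Theorem~\ref{thm:old} does
not apply. By Proposition~\ref{prop:necessary}, some nonnegative
combination of $p_0,\dots,p_4$ is not even real-rooted. However,
\[ \alpha = \beta = x(2x+1)(x+2) \]
is interlaced by $g = x(x^2+10x+7)$, whose nonzero roots are $-5 \pm
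3\sqrt{2}$. By Corollary~\ref{cor:interlace}, this triangulation has a
real-rooted $h$-polynomial for every three-dimensional Cohen--Macaulay
complex.
\end{example}

\section{Sharpness}
\label{sec:sharp}

This section constructs uniform triangulations whose polynomials
$\theta_m$ have prescribed leading behavior. The tool is the repeated
subdivision of an edge, a device used by Gal \cite{Ga05} to produce
flag spheres whose $h$-polynomials are not real-rooted.

Call a complex \emph{admissible} if it is a join of cycles and
two-point complexes. Its $h$-polynomial has a factor $1 + (s-2)x + x^2$
for each cycle of length $s$ and a factor $1+x$ for each two-point
complex.

\begin{lemma}
\label{lem:build}
Let $m \ge 3$ and let $L$ be admissible of dimension $m-3$. There are
triangulations $T(L,N)$ of $\sigma_m$, for $N \in \NN$, which leave
$\partial\sigma_m$ unsubdivided and satisfy
\[ h(T(L,N),x) \ = \ h(T(L,0),x) + N x \, h(L,x). \]
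\end{lemma}

\begin{proof}
For $a,b \ge 2$, stellar subdivision of $\partial\sigma_{a+b-1}$ on a
face with $a$ vertices yields the join of $\partial\sigma_a$ and
$\partial\sigma_b$. Cycles arise from $\partial\sigma_3$ by subdividing
edges. Hence $L$ is obtained from $\partial\sigma_{m-1}$ by a sequence
of stellar subdivisions.

Cone over $\partial\sigma_m$ from an interior point, and let $e$ be an
edge containing the apex. Its link is $\partial\sigma_{m-1}$. For a
nonempty face $G$ of the link of $e$, stellar subdivision on the
interior face $e \cup G$ subdivides that link stellarly on $G$. We can
therefore reach a triangulation $T(L,0)$ in which $e$ has link $L$.
Subdividing an edge with link $L$ adds $x h(L,x)$ to the $h$-polynomial
and creates two edges with link $L$. We do this $N$ times, starting
with $e$.
\end{proof}

Suppose that $\partial\sigma_m$ has been uniformly triangulated. Coning
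over it gives $\theta_m = 0$. Replacing any facet of the resulting
triangulation by a copy of $T(L,N)$ leaves the boundary unchanged and
adds $h(T(L,N),x) - 1$ to $\theta_m$. This step may be repeated.

\begin{proposition}
\label{prop:extend}
Every uniform triangulation of $\partial\sigma_n$ extends to a
triangulation of $\sigma_n$ whose $f$-triangle satisfies the condition
of Theorem~\ref{thm:mainA}~(c), and hence those of parts (a) and (b).
\end{proposition}

\begin{proof}
Let $L$, of dimension $n-3$, be a join of cycles of distinct lengths at
least five and at most one two-point complex. Then $x h(L,x)$ has $n-1$
distinct nonpositive roots. So there exist $0 > \eta_1 > \cdots >
\eta_{n-1}$ at which it has signs $(-1)^i$. Cone over the boundary and
insert $T(L,N)$. By (\ref{eq:long}), the difference $p_k - N x h(L,x)$
does not depend on $N$. Hence $(-1)^i p_k(\eta_i) > 0$ for all $i$ and
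$k$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainB} {\rm (c)}]
We consider triangles of size $8$ with $\theta_2 = \theta_3 = 0$.
Iterating (\ref{eq:long}) gives
\[ p_{8,k}(x) \ = \ E(k,x) + \sum_{m=4}^8 \theta_m(x) E_m(k,x), \]
where $E$ and the $E_m$ do not depend on the triangle. Here $E_m$ is
obtained from the constant sequence $1$ by $8-m$ applications of the
linear part of (\ref{eq:long}). Induction on the number of applications
shows that $E_m(k,x)$ is a polynomial in $k$ of degree $8-m$, with
leading coefficient $(x-1)^{8-m}/(8-m)!$, and that
\[ x^{8-m} E_m(8-k,1/x) \ = \ E_m(k,x). \]
Set $j := k-4$. At $x=-1$, it follows that $E_8, E_6, E_4$ form a basis
of the even polynomials in $j$ of degree at most four, and that $E_7,
E_5$ form a basis of the odd polynomials of degree at most three. So
there are real numbers $a_4,\dots,a_8$ with
\begin{align*}
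\sum_{m \text{ even}} a_m E_m(k,-1) & \ = \ Q(j) \ := \
16 + (j^2-1)(9-j^2), \\
\sum_{m \text{ odd}} a_m E_m(k,-1) & \ = \ R(j) \ := \ j^3 - 7j.
\end{align*}
For $j = 0,1,2,3,4$, the values of $Q$ are $7, 16, 31, 16, -89$ and
those of $R$ are $0,-6,-6,6,36$. Hence
\begin{equation}
\label{eq:QR}
Q(j) + \tfrac{5}{2} R(j) > 0 \ \ (-3 \le j \le 4), \qquad
\sum_{j=-4}^4 Q(j) = -45.
\end{equation}

The $h$-polynomials of the cycles of lengths three and five take the
values $1$ and $-1$ at $x=-1$. For $4 \le m \le 8$, let $L_m$ be an
$(m-3)$-dimensional join of such cycles and, for odd $m$, one two-point
complex. We can choose the cycles so that $\psi_m := |a_m| \, x \,
h(L_m,x)$ satisfies $\psi_m(-1) = a_m$ for even $m$, and $\psi_m(-1) =
0$, $\psi_m'(-1) = a_m$ for odd $m$. The polynomial
\[ \psi \ := \ x(1+x)^2(1+3x+x^2)(1+4x+x^2) \]
also has the form $x h(L,x)$, with $L$ admissible of dimension five.

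Triangulate the faces of any complex of dimension at most seven in
order of increasing dimension, by coning and then inserting the
triangulations of Lemma~\ref{lem:build}. For every positive integer $N$
we obtain in this way a feasible triangle with
\begin{gather*}
\theta_m = N\psi_m + O(1) \ \ (m = 4,6), \qquad
\theta_m = N^2\psi_m + O(1) \ \ (m = 5,7), \\
\theta_8 = N^{5/2}\psi + N \psi_8 + O(1),
\end{gather*}
where $O(1)$ stands for a polynomial whose coefficients are bounded
independently of $N$. Set
\[ (\eta_2,\dots,\eta_7) \ := \ \Bigl( -\tfrac13, \, -\tfrac12, \,
   -1 + \tfrac{5}{2N}, \, -2, \, -3, \, -4 \Bigr). \]
For $i \ne 4$ we have $(-1)^i \psi(\eta_i) > 0$, and the term
$N^{5/2}\psi$ dominates each $p_{8,k}$ at $\eta_i$. For $i=4$,
\[ p_{8,k}(\eta_4) \ = \ N \bigl( Q(j) + \tfrac52 R(j) \bigr) +
   O(N^{1/2}). \]
By (\ref{eq:QR}), all inequalities (\ref{eq:sep}) hold strictly for
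large $N$. There is then no exceptional point, since by (\ref{eq:exc})
such a point would be one of the $\eta_i$ and a root of $p_{8,1}$.

On the other hand, $h_\fF(\partial\sigma_9,x) = \sum_k p_{8,k}(x)$
takes the value $-45N + O(1)$ at $x = -1$. This polynomial is symmetric
of degree eight, with nonnegative coefficients and constant term one.
If it were real-rooted, it would be a product of four factors $1 + ax +
x^2$ with $a \ge 2$, and its value at $-1$ would be nonnegative. Hence
it is not real-rooted for large $N$.
\end{proof}

\section{Further directions}
\label{sec:rem}

For a general $f$-triangle, Theorem~\ref{thm:mainA} decides
real-rootedness for all but finitely many complexes of a given
dimension, and Theorem~\ref{thm:mainB}~(c) shows that exceptions do
occur. We do not know whether Cohen--Macaulay exceptions can occur when
the hypotheses of Theorem~\ref{thm:old} hold in all lower dimensions.
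We also do not know whether $n=8$ is the smallest value $n \ge 3$ for
which they occur.

The $h$-vectors of triangulated spheres form a much smaller set than
those of Cohen--Macaulay complexes. It would be interesting to have an
analogue of Theorem~\ref{thm:mainA} for spheres and, in particular, to
find the least $r$ for which the $r$-fold edgewise subdivision of every
$(n-1)$-dimensional simplicial sphere has a real-rooted $h$-polynomial.

\end{document}
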